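\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BS}{\textup{[BS]}}
\newcommand{\ispec}{\iota_{\textup{spec}}}
\newcommand{\igeo}{\iota_{\textup{geo}}}
\newcommand{\tr}[1]{{#1}^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[A direct proof of the index theorem for asymptotic motions]{A direct proof of the index theorem\\ for asymptotic motions under singular potentials}
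\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barutello, Hu, Portaluri and Terracini proved that the Morse index of a total collision or parabolic solution of the $n$-body problem is finite and equals a Maslov index of its path of stable spaces, provided that the limiting central configuration satisfies a spectral inequality. We give a short, self-contained proof. The crossings of the stable path determine finitely many point evaluations. The second variation is non-negative on their common kernel, and it has one explicit negative direction for each of them. The argument uses no spectral flow, Fredholm theory or homotopy, and it does not rely on the classical Morse index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Total collapse and parabolic escape are two ways in which a system of attracting particles can leave every compact set of collision-free configurations. We study them for the potential
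\[
U(q)=\sum_{i<j}\frac{m_im_j}{\|q_i-q_j\|^\alpha},\qquad \alpha\in(0,2),\quad m_1,\dots,m_n>0.
\]
It is defined on the collision-free part $\widehat\X$ of the space $\X=\{q\in(\R^d)^n:\sum m_iq_i=0\}$. Scalar products, norms, gradients and Hessians on $\X$ always refer to the mass metric $\ip{q}{\tilde q}=\sum m_i\,q_i\cdot\tilde q_i$. Newton's equations and the energy are then
\begin{equation}\label{eq:newton}
\ddot q=\nabla U(q),\qquad h=\tfrac12|\dot q|^2-U(q).
\end{equation}
A \emph{central configuration} is a critical point of the restriction of $U$ to $\E=\{q\in\widehat\X:|q|=1\}$.

\begin{defn}
Let $s_0$ be a central configuration. A solution $\gamma:[0,T)\to\widehat\X$ of \eqref{eq:newton} is an \emph{$s_0$-asymptotic solution} (\emph{$s_0$-a.s.}) if, as $t\to T$, we have $\gamma/|\gamma|\to s_0$ and either
\begin{enumerate}
\item[(i)] $T<+\infty$ and $\gamma\to0$ (\emph{total collision}), or
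\item[(ii)] $T=+\infty$ and $\dot\gamma\to0$ (\emph{parabolic motion}).
\end{enumerate}
\end{defn}

Using a Lagrangian form of McGehee's coordinates \cite{McG74}, Barutello, Hu, Portaluri and Terracini \cite{BHPT20} turn an $s_0$-a.s. into a trajectory $y$ on the half-line and attach two indices to it. The \emph{spectral index} $\ispec(y)$ is the Morse index of the second variation. The \emph{geometrical index} $\igeo(y)$ is defined by the Maslov index of the stable spaces of the linearised system with respect to the Dirichlet Lagrangian. Their main result \cite[Theorem 4.1]{BHPT20} states that $\ispec(y)=\igeo(y)$ under the \emph{\BS-condition}
\begin{equation}\label{eq:BS}
D^2U|_\E(s_0)+\frac{(2-\alpha)^2}{8}\,U(s_0)\,I\quad\text{is positive definite on }T_{s_0}\E .
\end{equation}
The threshold comes from the work of Barutello and Secchi \cite{BS08}, where a negative eigenvalue of this matrix is shown to force an infinite collision index.

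The proof in \cite{BHPT20} has several stages. The finiteness of the spectral index, the hyperbolicity of the limit system and the Fredholm property are established first, and the stable spaces are controlled through \cite{AM03}. A spectral parameter is then introduced, three spectral flows are compared, and a homotopy reduces the claim to the spectral flow formula of Hu and Portaluri \cite{HP17}.

Later work has widened the scope of the theorem. Howard and Sukhtayev \cite{HS20} and Hu, Portaluri, Wu and Xing \cite{HPWX20} allow general Lagrangian boundary conditions, again by varying a spectral parameter. Yang and Xing \cite{YX25} count conjugate points on the whole line. Hu, Ou and Yu \cite{HOY21} and Hu, Portaluri and Wu \cite{HPW25,HPW26} reach the singular end through truncated intervals and the index theory of regular problems. Most recently, Ou and Zhang \cite{OZ26} have related the index on the half-line, the limit of the truncated indices and the Maslov index of the stable path. They use a perturbation argument, the H\"ormander and triple indices, and the formula of \cite{HPWX20}.

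In this paper we compute the spectral index directly, without deforming the operator or the interval. The \BS-condition makes the second variation coercive near infinity, and one application of the Riesz theorem then gives all that we need about the stable spaces. The geometrical index is the number $k$ of their crossings in $(0,+\infty)$, counted with multiplicity. We write down a $k$-dimensional space on which the second variation is negative definite, and $k$ linear conditions under which it is non-negative. This proves finiteness and equality together (Theorem \ref{thm:main}), whether or not the solution is degenerate. Beyond basic facts on Hilbert spaces, $W^{1,2}$ and linear differential equations, we quote only the expression of the Maslov index by crossing forms, which is stated in the Appendix.

The tools are classical. Jacobi fields cut off at conjugate points, and the sign of the index form on their orthogonal space, occur in proofs of the index theorem for geodesics; see \cite[Section 2.5]{Kli95} and \cite{BTZ82}. Formula \eqref{eq:jacobi} is the Jacobi--Picone identity. Its use for variations with values in the image of a singular matrix solution is familiar from the work of Kratz \cite{Kra98,Kra03}. Our contribution is to apply these ideas to the stable solutions on the half-line, where they replace all the stages listed above.

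The following symbols are used throughout.
\begin{itemize}
\item $N=d(n-1)$, and $\X$ is identified with $\R^N$ by an orthonormal basis;
\item $(a\otimes b)x=\ip{b}{x}a$;
\item $\beta=\frac{2(2+\alpha)}{2-\alpha}$ and $c_\alpha=\big(\frac4{2-\alpha}\big)^2-1$;
\item $\overline\delta_\alpha=\mp\frac{2-\alpha}{4}\sqrt{2U(s_0)}$, with the minus sign for collisions and the plus sign for parabolic motions;
\item $\HH=W^{1,2}_0([0,+\infty),\R^N)$, with norm $\|\cdot\|$, and $\HH_a=\{u\in\HH:u=0\text{ on }[0,a]\}$.
\end{itemize}

\tableofcontents

\section{Variational setting and asymptotic estimates}

This section recalls the index form of \cite{BHPT20} and finds the limits of its coefficients. The estimates in Subsection \ref{sub:mcgehee} are of the classical Sundman--Sperling type. Since the normalised configuration is assumed to converge, they have a short proof, which we include.

\subsection{McGehee variables}\label{sub:mcgehee}

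Given an $s_0$-a.s. $\gamma$ of energy $h$, put
\[
r=|\gamma|,\qquad s=\gamma/r,\qquad \tau=\int_0^t r^{-\frac{2+\alpha}2},\qquad \rho=r^{\frac{2-\alpha}4},\qquad y=\rho s,\qquad \delta=\rho'/\rho,
\]
where a prime stands for $d/d\tau$. We also call $y=y(\tau)$ an $s_0$-a.s.

\begin{lem}\label{lem:asymptotics}
The time $\tau$ ranges over $[0,+\infty)$. As $\tau\to+\infty$, we have $hr^\alpha\to0$, $s'\to0$ and $\delta\to\overline\delta_\alpha$.
\end{lem}

\begin{proof}
For a collision, $r\to0$. For a parabolic motion, $U(\gamma)\to-h$ and
\[
\frac{d^2}{dt^2}\frac{r^2}2=|\dot\gamma|^2-\alpha U(\gamma)\longrightarrow\alpha h .
\]
As $U$ and $r^2$ are positive, this forces $h=0$. Then $r^{-\alpha}U(s)\to0$, so $r\to+\infty$. In both cases $hr^\alpha\to0$.

With $v=r^{\alpha/2}\dot\gamma$ and $\nu=\ip vs$, Equations \eqref{eq:newton} give
\[
(\log r)'=\nu,\qquad s'=v-\nu s,\qquad v'=\tfrac\alpha2\nu v+\nabla U(s),\qquad |v|^2=2U(s)+2hr^\alpha .
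\]
Hence $v$, $\nu$, $s'$, $v'$ and $s''$ are bounded. Since $\log r$ is unbounded, so is $\tau$. By Taylor's formula, a convergent function with bounded second derivative has derivative tending to zero. Thus $s'\to0$ and $\nu^2=|v|^2-|s'|^2\to2U(s_0)$. The continuous function $\nu$ therefore converges. Its limit is negative if $r\to0$ and positive if $r\to+\infty$. Finally, $\delta=\frac{2-\alpha}4\nu$.
\end{proof}

\subsection{The second variation}

Let $\widetilde U(x)=|x|^\alpha U(x)$ and $V(x)=|x|^2\widetilde U(x)$. Up to an additive constant, the regularised Lagrangian of \cite{BHPT20} is
\[
\tfrac12c_\alpha(|y|')^2+\tfrac12|y'|^2+V(y)+h|y|^\beta .
\]
Its second variation along $y$ is the \emph{index form}
\begin{equation}\label{eq:form}
\II(u,v)=\int_0^{+\infty}\Big[\ip{Pu'+Qu}{v'}+\ip{\tr Qu'+Ru}{v}\Big]\,d\tau,\qquad u,v\in\HH,
\end{equation}
where, with $\Pi=I-s\otimes s$,
\begin{align*}
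P&=I+c_\alpha\,s\otimes s,\qquad\qquad Q=c_\alpha(\delta\,\Pi+s\otimes s'),\\
R&=D^2V(s)-c_\alpha\delta^2\Pi+c_\alpha\big[s'\otimes s'-\delta(s\otimes s'+s'\otimes s)\big]+\beta hr^\alpha\big[I+(\beta-2)s\otimes s\big].
\end{align*}
(This $R$ is called $\widetilde R$ in \cite{BHPT20}.) We write $\QQ(u)=\II(u,u)$.

The function $\widetilde U$ is homogeneous of degree $0$ and agrees with $U$ on $\E$, so its gradient vanishes along the ray through $s_0$. Hence $D^2V(s_0)=2U(s_0)I+D^2\widetilde U(s_0)$, where $D^2\widetilde U(s_0)$ annihilates $s_0$ and equals $D^2U|_\E(s_0)$ on $s_0^\perp$. By Lemma \ref{lem:asymptotics}, the coefficients $P,Q,R$ converge at infinity to
\[
P_0=I+c_\alpha\,s_0\otimes s_0,\qquad Q_0=c_\alpha\overline\delta_\alpha(I-s_0\otimes s_0),\qquad R_0=D^2V(s_0)-c_\alpha\overline\delta_\alpha^2(I-s_0\otimes s_0).
\]
Since $2U(s_0)-c_\alpha\overline\delta_\alpha^2=\frac{(2-\alpha)^2}8U(s_0)$, we get
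\begin{equation}\label{eq:R0}
R_0s_0=2U(s_0)s_0,\qquad R_0|_{s_0^\perp}=D^2U|_\E(s_0)+\frac{(2-\alpha)^2}8U(s_0)I .
\end{equation}
So the \BS-condition says exactly that $R_0$ is positive definite.

\section{Spectral index and geometrical index}

In Subsection \ref{sub:spec} we define the spectral index and extract the one consequence of the \BS-condition that we need. In Subsection \ref{sub:geo} we construct the stable spaces and write the geometrical index as a finite sum.

\subsection{The spectral index}\label{sub:spec}

\begin{defn}
The \emph{spectral index} $\ispec(y)$ is the supremum of the dimensions of the subspaces of $\HH$ on which $\QQ$ is negative definite.
\end{defn}

Equivalently, it is the dimension of the negative spectral space of the selfadjoint operator representing $\QQ$. Indeed, $\QQ$ is negative definite on that space and non-negative on its orthogonal complement.

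\begin{lem}\label{lem:H}
Under the \BS-condition the following hold.
\begin{enumerate}
\item[(H1)] $P,Q,R$ are bounded and continuous on $[0,+\infty)$, $P$ and $R$ are symmetric, and $P$ is positive definite.
\item[(H2)] There are $b,\varepsilon>0$ such that $\QQ(u)\geq\varepsilon\|u\|^2$ for all $u\in\HH_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (H1) follows from the formulas for the coefficients and from their convergence. As $Q_0$ is symmetric, $2\ip{Q_0u}{u'}=\ip{Q_0u}{u}'$ has integral zero for $u\in\HH$. Therefore
\begin{equation}\label{eq:D}
\QQ(u)=\int_0^{+\infty}\left\langle\begin{pmatrix}P&Q-Q_0\\ \tr Q-Q_0&R\end{pmatrix}\begin{pmatrix}u'\\u\end{pmatrix},\begin{pmatrix}u'\\u\end{pmatrix}\right\rangle d\tau .
\end{equation}
The matrix tends to $\diag(P_0,R_0)$, which is positive definite. This gives (H2).
\end{proof}

The rest of the proof uses only (H1) and (H2).

\subsection{The geometrical index}\label{sub:geo}

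On $\R^{2N}$ we use the symplectic form $\omega\big((p,u),(q,v)\big)=\ip pv-\ip uq$ and the Dirichlet Lagrangian $L_0=\R^N\times\{0\}$. The linear Hamiltonian system associated with \eqref{eq:form} is
\begin{equation}\label{eq:ham}
p=Pu'+Qu,\qquad p'=\tr Qu'+Ru .
\end{equation}
A solution $(p,u)$ is called \emph{stable} if it tends to $0$ at infinity. The \emph{stable space} $E^s(\tau)\subset\R^{2N}$ consists of the values at $\tau$ of the stable solutions.

\begin{lem}\label{lem:stable}
Each $E^s(\tau)$ is Lagrangian, $E^s(\tau)\cap L_0=\{0\}$ for $\tau\geq b$, and every stable solution belongs to $W^{1,2}([0,+\infty),\R^{2N})$.
\end{lem}

\begin{proof}
The symplectic product of two solutions is constant, so it is zero for two stable solutions. Thus $E^s(\tau)$ is isotropic. Its dimension is independent of $\tau$ and at most $N$.

Fix $a\geq b$ and $x\in\R^N$, and take $w\in\HH$ with $w(a)=x$. By (H1) and (H2), $\II$ is an equivalent scalar product on $\HH_a$. The Riesz theorem gives $u\in w+\HH_a$ such that $\II(u,v)=0$ for all $v\in\HH_a$. This means that on $(a,+\infty)$ the function $p=Pu'+Qu\in L^2$ has weak derivative $\tr Qu'+Ru\in L^2$. So on $[a,+\infty)$ the pair $(p,u)$ solves \eqref{eq:ham} and is of class $W^{1,2}$; in particular it tends to $0$. Continuing it backwards by \eqref{eq:ham}, we obtain a stable solution in $W^{1,2}$ with $u(a)=x$.

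The projection $E^s(a)\to\R^N$, $(p,u)\mapsto u$, is therefore onto. Since $\dim E^s(a)\leq N$, it is bijective, and the solutions just constructed are all the stable ones. The three claims follow.
\end{proof}

\begin{defn}
The \emph{geometrical index} of $y$ is $\igeo(y)=-\mu\big(E^s(\tau),L_0;\tau\in[0,+\infty)\big)$, where $\mu$ is the Maslov index (see Appendix \ref{app}). By Lemma \ref{lem:stable}, it can be computed on $[0,b]$.
\end{defn}

Arrange a basis of the stable solutions as the columns of $\binom YX$. The $N\times N$ matrices $X$ and $Y$ are of class $C^1$ and satisfy
\begin{equation}\label{eq:frame}
Y=PX'+QX,\qquad Y'=\tr QX'+RX,\qquad \tr XY=\tr YX .
\end{equation}
Since $E^s(\tau)$ is Lagrangian, it contains $(e,0)$ if and only if $(e,0)$ is $\omega$-orthogonal to it. In other words,
\begin{equation}\label{eq:K}
E^s(\tau)\cap L_0=K(\tau)\times\{0\},\qquad\text{where } K(\tau)=\big(\im X(\tau)\big)^\perp .
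\end{equation}
We call $\tau$ a \emph{crossing} if $K(\tau)\ne\{0\}$, that is, if $X(\tau)$ is singular.

\begin{lem}\label{lem:count}
There are finitely many crossings, and $\igeo(y)=\sum_{\tau>0}\dim K(\tau)$.
\end{lem}

\begin{proof}
All crossings lie in $[0,b)$. If there were infinitely many, we could find crossings $t_l\to\tau$ with $t_l\neq\tau$, and unit vectors $\xi_l\in\ker X(t_l)$ with $\xi_l\to\xi$. Then $X(\tau)\xi=0$, so $e=Y(\tau)\xi$ is a non-zero vector of $K(\tau)$. This gives the contradiction
\[
0=\Big\langle e,\frac{X(t_l)-X(\tau)}{t_l-\tau}\,\xi_l\Big\rangle\longrightarrow\ip{e}{X'(\tau)\xi}=\ip{e}{P(\tau)^{-1}e}>0 .
\]

If $z$ is a stable solution with $z(\tau)=(e,0)$, then $\omega\big(z(\tau),z'(\tau)\big)=\ip e{P(\tau)^{-1}e}$. So every crossing form is positive definite, and the formula follows from \eqref{eq:maslov}.
\end{proof}

\section{The Index Theorem}

We now prove the theorem of \cite{BHPT20}. It is the combination of a lower and an upper bound for the spectral index, given in Propositions \ref{prop:lower} and \ref{prop:upper}.

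\begin{thm}[Index theorem for an $s_0$-a.s.]\label{thm:main}
If $s_0$ satisfies the \BS-condition, then for every $s_0$-a.s. $y$
\[
\ispec(y)=\igeo(y)=\sum_{\tau>0}\dim\big(E^s(\tau)\cap L_0\big)<+\infty .
\]
The same holds for every form \eqref{eq:form} with properties \textup{(H1)} and \textup{(H2)}.
\end{thm}

Choose an orthonormal basis of $K(\tau)$ at each crossing $\tau>0$. List all these vectors as $e_1,\dots,e_k$, and let $\tau_i$ be the crossing at which $e_i$ was chosen. By Lemma \ref{lem:count}, $k=\igeo(y)$. Both bounds come from the linear functionals
\[
f_i:\HH\to\R,\qquad f_i(u)=\ip{e_i}{u(\tau_i)},\qquad i=1,\dots,k .
\]
By \eqref{eq:K}, their common kernel is
\[
\mathcal N=\{u\in\HH: u(\tau)\in\im X(\tau)\text{ for all }\tau>0\}.
\]

\begin{prop}\label{prop:lower}
The form $\QQ$ is negative definite on a subspace of $\HH$ of dimension $k$.
\end{prop}

\begin{proof}
By \eqref{eq:K} there is a stable solution $(p_i,u_i)$ with value $(e_i,0)$ at $\tau_i$. Let $\zeta_i$ be $0$ on $[0,\tau_i]$ and $u_i$ on $[\tau_i,+\infty)$. Then $\zeta_i\in\HH$ by Lemma \ref{lem:stable}. By \eqref{eq:form} and \eqref{eq:ham},
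\[
\II(\zeta_i,v)=\int_{\tau_i}^{+\infty}\ip{p_i}{v}'\,d\tau=-f_i(v)\qquad\text{for all }v\in\HH .
\]
Each $\zeta_j$ takes its values in $\im X$, so it lies in $\mathcal N$. Hence $\II(\zeta_i,\zeta_j)=0$ for all $i,j$.

Take $w_j\in\HH$ equal to $e_j$ at $\tau_j$ and to $0$ at every other crossing; this is possible because $\tau_j>0$. Then $f_i(w_j)$ is the Kronecker symbol $\delta_{ij}$, and
\[
\II(w_i+\lambda\zeta_i,\,w_j+\lambda\zeta_j)=\II(w_i,w_j)-2\lambda\,\delta_{ij}.
\]
For large $\lambda$ this $k\times k$ matrix is negative definite. The functions $w_i+\lambda\zeta_i$ are then linearly independent and span the required subspace.
\end{proof}

\begin{prop}\label{prop:upper}
The form $\QQ$ is non-negative on $\mathcal N$.
\end{prop}

\begin{proof}
Suppose first that $u=X\xi$ with $\xi\in C^1_c((0,+\infty),\R^N)$, and put $g=X\xi'$. The three relations \eqref{eq:frame} give
\[
Pu'+Qu=Y\xi+Pg,\qquad \tr Qu'+Ru=Y'\xi+\tr Qg,\qquad \ip g{Y\xi}=\ip{Y\xi'}u .
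\]
So the integrand of $\QQ(u)$ equals
\[
\ip{Y\xi}{u'}+\ip{Y'\xi}{u}+\ip{g}{Pu'+Qu}=\ip{Y\xi}{u}'+\ip{Pg}{g},
\]
and therefore
\begin{equation}\label{eq:jacobi}
\QQ(X\xi)=\int_0^{+\infty}\ip{PX\xi'}{X\xi'}\,d\tau\geq0 .
\end{equation}

Now let $u\in\mathcal N$ be arbitrary. Choose $\xi_0\in C^1_c((0,+\infty),\R^N)$ with $X(\tau_i)\xi_0(\tau_i)=u(\tau_i)$ for all $i$. The function $u-X\xi_0\in\HH$ vanishes at the finitely many boundary points of $\Omega=(0,+\infty)\setminus\{\tau_1,\dots,\tau_k\}$. It is therefore the limit in $\HH$ of functions $\varphi_l\in C_c^\infty(\Omega,\R^N)$. As $X$ is invertible on $\Omega$, the functions $\xi_l=\xi_0+X^{-1}\varphi_l$ belong to $C^1_c((0,+\infty),\R^N)$, and $X\xi_l\to u$ in $\HH$. Since $\QQ$ is continuous, \eqref{eq:jacobi} gives $\QQ(u)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:H} we may use (H1) and (H2). Proposition \ref{prop:lower} gives $\ispec(y)\geq k$. Every subspace of $\HH$ of dimension greater than $k$ contains a non-zero element of $\mathcal N=\bigcap_i\ker f_i$, so Proposition \ref{prop:upper} gives $\ispec(y)\leq k$. Hence $\ispec(y)=k=\igeo(y)$.
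\end{proof}

We end with two complements. Neither was used above.

\begin{rem}
Theorem \ref{thm:main} also contains the Dirichlet case of the half-line formula of \cite{HPWX20}. There (H1) holds, the coefficients have limits $P_0,Q_0,R_0$ with $P_0$ positive definite, and the limit system is hyperbolic. Hyperbolicity means that the Hermitian matrix $\kappa^2P_0+i\kappa(\tr Q_0-Q_0)+R_0$ is invertible for all real $\kappa$. It is positive for large $|\kappa|$, hence for all $\kappa$, and so it is bounded below by a positive multiple of $1+\kappa^2$. By Plancherel's theorem the limit form is coercive on $\HH$, and (H2) follows for large $b$.
\end{rem}

\begin{rem}
It is also shown in \cite{BHPT20} that, for an $s_0$-a.s., the operator $A$ representing $\QQ$ on $\HH$ is Fredholm if and only if the \BS-condition holds. This follows from Weyl's criterion: $A$ fails to be Fredholm exactly when there is a sequence $u_l\rightharpoonup0$ with $\liminf\|u_l\|>0$ and $Au_l\to0$.

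A weakly null sequence tends to zero uniformly on $[0,b]$. So under the \BS-condition \eqref{eq:D} gives $\QQ(u_l)\geq\varepsilon'\|u_l\|^2-o(1)$ for some $\varepsilon'>0$, and no such sequence exists.

If the condition fails, \eqref{eq:R0} gives a unit vector $e\perp s_0$ and $\kappa\geq0$ with $R_0e=-\kappa^2e$; moreover $P_0e=e$. Take $0\ne\chi\in C_c^\infty(1,2)$ and $u_l(\tau)=l^{-1/2}\chi(\tau/l)\cos(\kappa\tau)\,e$. The norms $\|u_l\|$ have a positive limit and the supports escape to infinity. Hence $u_l\rightharpoonup0$ and, uniformly for $\|v\|\leq1$,
\[
\II(u_l,v)=-\int_0^{+\infty}\ip{u_l''+\kappa^2u_l}{v}\,d\tau+o(1)=o(1).
\]
Thus $Au_l\to0$.
\end{rem}

\appendix

\section{The Maslov index}\label{app}

This appendix fixes the sign convention, which is that of \cite{BHPT20}, and discusses the end point at infinity.

\subsection{Crossing forms}

Let $\ell$ be a $C^1$ path of Lagrangian subspaces on $[0,b]$. Its \emph{crossing form} at $\tau$ is the quadratic form on $\ell(\tau)\cap L_0$ given by
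\[
\Gamma_\tau(v)=\omega\big(v,z'(\tau)\big),
\]
where $z$ is any $C^1$ curve with $z(t)\in\ell(t)$ and $z(\tau)=v$; see \cite{RS93}. If all the crossing forms are non-degenerate, the Maslov index of Cappell, Lee and Miller \cite{CLM94} of the ordered pair $(\ell,L_0)$ satisfies
\begin{equation}\label{eq:maslov}
-\mu\big(\ell(\tau),L_0;\tau\in[0,b]\big)=-n_-(\Gamma_0)+\sum_{0<\tau<b}\sgn\Gamma_\tau+n_+(\Gamma_b);
\end{equation}
see \cite{LZ00}. Here $n_+$ and $n_-$ count positive and negative eigenvalues, and $\sgn=n_+-n_-$. In particular, a positive definite crossing at $\tau=0$ contributes nothing.

\subsection{The end point at infinity}

For an $s_0$-a.s., one may also define $\igeo(y)$ on the compactified interval $[0,+\infty]$, ending the path at the stable space $E^s_*$ of the system with coefficients $P_0,Q_0,R_0$. Under the \BS-condition this gives the same number.

Indeed, the limit system satisfies (H1) and (H2), so $E^s_*\cap L_0=\{0\}$ by Lemma \ref{lem:stable}. In the proof of that lemma, with $a$ and $w$ fixed, $u$ is obtained by inverting a coercive operator. So $(p,u)\in W^{1,2}([a,+\infty),\R^{2N})$, and with it $E^s(a)$, depends continuously on the coefficients in the supremum norm. Applying this to the translates $(P,Q,R)(\tau+\cdot)$, which converge uniformly to $(P_0,Q_0,R_0)$, we get $E^s(\tau)\to E^s_*$. The path is thus continuous and transverse to $L_0$ on all of $[b,+\infty]$, and this interval contributes nothing to the index.

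\begin{thebibliography}{HPWX20}

\bibitem[AM03]{AM03} A.~Abbondandolo, P.~Majer, \emph{Ordinary differential operators in Hilbert spaces and Fredholm pairs}, Math. Z. 243 (2003), 525--562.

\bibitem[BTZ82]{BTZ82} W.~Ballmann, G.~Thorbergsson, W.~Ziller, \emph{Closed geodesics on positively curved manifolds}, Ann. of Math. 116 (1982), 213--247.

\bibitem[BHPT20]{BHPT20} V.~Barutello, X.~Hu, A.~Portaluri, S.~Terracini, \emph{An index theory for asymptotic motions under singular potentials}, Adv. Math. 370 (2020), 107230; arXiv:1705.01291.

\bibitem[BS08]{BS08} V.~Barutello, S.~Secchi, \emph{Morse index properties of colliding solutions to the $N$-body problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 539--565.

\bibitem[CLM94]{CLM94} S.~Cappell, R.~Lee, E.~Miller, \emph{On the Maslov index}, Comm. Pure Appl. Math. 47 (1994), 121--186.

\bibitem[HS20]{HS20} P.~Howard, A.~Sukhtayev, \emph{The Maslov and Morse indices for Sturm--Liouville systems on the half-line}, Discrete Contin. Dyn. Syst. 40 (2020), 983--1012.

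\bibitem[HOY21]{HOY21} X.~Hu, Y.~Ou, G.~Yu, \emph{An index theory for collision, parabolic and hyperbolic solutions of the Newtonian $n$-body problem}, Arch. Ration. Mech. Anal. 240 (2021), 565--603.

\bibitem[HP17]{HP17} X.~Hu, A.~Portaluri, \emph{Index theory for heteroclinic orbits of Hamiltonian systems}, Calc. Var. Partial Differential Equations 56 (2017), article 167.

\bibitem[HPW25]{HPW25} X.~Hu, A.~Portaluri, L.~Wu, \emph{Index theory for singular Lagrangian systems and Bessel-type differential operators}, arXiv:2511.00948.

\bibitem[HPW26]{HPW26} X.~Hu, A.~Portaluri, L.~Wu, \emph{Partial collisions and Morse index in the gravitational $N$-body problem}, arXiv:2612.03843.

\bibitem[HPWX20]{HPWX20} X.~Hu, A.~Portaluri, L.~Wu, Q.~Xing, \emph{Morse index theorem for heteroclinic, homoclinic and halfclinic orbits of Lagrangian systems}, arXiv:2004.08643.

\bibitem[Kli95]{Kli95} W.~Klingenberg, \emph{Riemannian Geometry}, second edition, de Gruyter, Berlin, 1995.

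\bibitem[Kra98]{Kra98} W.~Kratz, \emph{Quadratic functionals: positivity, oscillation, Rayleigh's principle}, Arch. Math. (Brno) 34 (1998), 143--151.

\bibitem[Kra03]{Kra03} W.~Kratz, \emph{Definiteness of quadratic functionals}, Analysis (Munich) 23 (2003), 163--183.

\bibitem[LZ00]{LZ00} Y.~Long, C.~Zhu, \emph{Maslov-type index theory for symplectic paths and spectral flow (II)}, Chinese Ann. Math. Ser. B 21 (2000), 89--108.

\bibitem[McG74]{McG74} R.~McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem[OZ26]{OZ26} Y.~Ou, C.~Zhang, \emph{Morse index theorems for Sturm--Liouville operators on the real line and half-lines}, arXiv:2612.04892.

\bibitem[RS93]{RS93} J.~Robbin, D.~Salamon, \emph{The Maslov index for paths}, Topology 32 (1993), 827--844.

\bibitem[YX25]{YX25} R.~Yang, Q.~Xing, \emph{Morse index theorem for Sturm--Liouville operators on the real line}, arXiv:2504.05091.

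\end{thebibliography}

\end{document}
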